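# Efficient Cross-Sectional HIV Incidence Estimation When Prior Testing Depends on Infection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prior HIV tests can improve the precision of incidence estimates based on a recent infection testing algorithm (RITA). The enhanced estimator of Bannick et al. (2023) obtains this gain by assuming that test dates are independent of infection, and it can be substantially biased otherwise. We propose an estimator that allows testing to depend arbitrarily on risk, symptoms and earlier results, provided this behavior is stable over calendar time. We prove that it attains the local asymptotic minimax bound, and we extend the result to complete testing histories. We also prove that, with no assumption on testing, prior tests can only be used to remove known long-standing infections. A combined estimator is consistent with no assumption on testing, and it improves on the enhanced estimator even when independence holds. Finally, under stable testing, incidence can be estimated without external calibration of the RITA.

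## 1 Introduction

Evaluating HIV prevention programs requires estimates of incidence. A single cross-sectional survey can supply one if HIV-positive participants receive a RITA. The standard estimator (Kassanjee et al., 2012) is consistent when the epidemic is in a steady state (Gao and Bannick, 2022). Its variance is large, because few participants are classified as recent.

Bannick et al. (2023) reduced this variance by using one prior HIV test per participant. They proved consistency of their *enhanced estimator* when the availability and date of that test are independent of infection duration. This assumption fails if people test because of exposure or symptoms, or stop testing after a diagnosis. In their simulations with infection-driven testing, nominal 95% intervals had coverage between 64% and 80%. They left open how to relax independence, how to use several tests, and how to use results that do not settle recency status.

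Other uses of testing histories also model the relation between testing and infection. Karon et al. (2008) and Fellows et al. (2020, 2023) treat an individual's testing as independent of infection. Molebatsi et al. (2020) form a retrospective cohort from documented negative tests and adjust for selection by weighting. Yang et al. (2023) classify recency using a parametric model for the result of the last test. Pan, Bannick and Gao (2024) study the bias from testing-based exclusion when an independent test schedule stops at diagnosis. To our knowledge, no earlier method gains precision from negative tests while leaving their dependence on infection unspecified.

In this paper, we determine how much precision prior tests can provide. We first derive an identity for the date of the last *negative* test, which holds whenever testing behavior is in a steady state, and we use it to construct an estimator (Theorem 1). We then obtain exact efficiency bounds with and without the steady state (Theorem 2). Next, we give one estimator that is valid under any testing behavior and is at least as precise as the enhanced estimator under independence (Theorem 3). Finally, we remove the need for calibration data (Theorem 4). Proofs of the theorems are in the appendices.

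## 2 Methodology

We observe $N$ independent and identically distributed participants. Let $D$ indicate HIV infection, with prevalence $p=\Pr(D=1)$, and let $N_{pos}$ and $N_{neg}$ be the numbers of positive and negative participants.

An HIV-positive participant has an unobserved infection duration $U$, a RITA result $R\in\{0,1\}$, and a testing history $H$. The history lists the dates and results of finitely many tests taken within time $\tau$ of the survey. Here $\tau\ge T^*$, where $T^*$ is the cutoff for recent infection. Results are accurate, so a test taken $t$ time units ago is positive exactly when $t\le U$.

Let $\phi(u)=\Pr(R=1\mid U=u)$, and let $\lambda$ be the incidence. We write $Pf$ and $P_Nf$ for the population and sample means of $f$.

### 2.1 The standard and enhanced estimators

We number the assumptions as in Bannick et al. (2023), stating them for any number of tests.

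**Assumption 1 (Constant false recent rate).** For $u\ge T^*$, $\phi(u)=\beta$. We put $\psi=\phi-\beta$ and require $\Omega:=\int_0^{T^*}\psi(u)\,du>0$.

**Assumption 2 (Uniform infection times).** On $[0,\tau]$, $\Pr(D=1,U\in du)=\kappa\,du$, where $\kappa=\lambda(1-p)$ and $0<\kappa\tau<p$.

**Assumption 3 (Conditional independence of the RITA).** Among HIV-positive individuals, $R$ and $H$ are independent given $U$.

**Assumption 4 (Independent testing).** Among HIV-positive individuals, the set of test dates is independent of $U$.

**Assumption 5 (Calibration).** There are $[0,1]$-valued estimates $\hat\phi$ and $\hat\beta$, independent of the survey, with $\hat\phi=\hat\beta$ beyond $T^*$ and
$$d_N:=\int_0^{T^*}|\hat\phi-\phi|+|\hat\beta-\beta|\to0\quad\text{in probability}.$$

Thus $\Omega$ is the mean duration of recent infection minus $\beta T^*$. We write estimators in terms of $\phi$ and $\beta$. When these are unknown, their estimates are substituted.

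Assumptions 1 and 2 give $P\{D(R-\beta)\}=\kappa\Omega$. Adding Assumption 5 gives consistency of the standard estimator
$$\tilde\lambda=\frac{\sum_i D_i(R_i-\beta)}{N_{neg}\,\Omega}.$$

The enhanced estimator uses at most one test, taken $T$ time units ago, with $T=0$ if there is none. Set $R^{PT}=1$ after a negative test with $T\le T^*$, set $R^{PT}=0$ after a positive test with $T\ge T^*$, and set $R^{PT}=R$ otherwise. Under Assumptions 1–4, $E_\theta(R^{PT}\mid T)$ is affine in $\theta=\kappa/p$. The enhanced estimator is $N_{pos}/N_{neg}$ times the solution $\theta$ of
$$P_N\zeta_\theta=0,\qquad \zeta_\theta=D\{R^{PT}-E_\theta(R^{PT}\mid T)\}.\tag{1}$$
Bannick et al. (2023) prove that it is consistent under Assumptions 1–5.

### 2.2 Incorporating prior tests that depend on infection

#### 2.2.1 Steady-state testing

Assumption 4 measures test dates from the survey. We instead measure them from the moment of infection.

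**Assumption S (Steady-state testing).** Each HIV-positive individual with $U\le\tau$ has a locally finite random schedule $S\subset\mathbb R$, and their test dates are $\{U-s:s\in S\}\cap[0,\tau]$. Among these individuals, $S$ is independent of $U$.

In words, people infected at different times test in the same way around their own infection. The distribution of $S$ is arbitrary, and nothing is assumed about testing among people who are uninfected or have $U>\tau$. Assumption S therefore allows frequent testing by people at high risk, testing prompted by exposure or symptoms, and stopping at diagnosis. It excludes changes over calendar time, such as a testing campaign. Neither of Assumptions 4 and S implies the other, and Section 2.4 covers both.

#### 2.2.2 A reflection identity

**Definition 1.** Let $V$ be the time since the last negative test in $H$, with $V=\infty$ if there is none or if $D=0$. Let $Z$ indicate a positive test at least $T^*$ ago. Define
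$$Y=D(1-Z)(R-\beta),\qquad G(s)=1(V\le s)\{\psi(s-V)-Y\},\quad 0\le s\le\tau.$$

The removal of individuals with $Z=1$ follows Bannick et al. (2023). Since $Z=1$ implies $\psi(U)=0$, Assumptions 1–3 give
$$E(Y\mid D=1,U,H)=\psi(U),\qquad PY=\kappa\Omega.\tag{2}$$

Under Assumption S, let $B\in(0,\infty]$ be the time from the last negative point of $S$ to infection, and let $F$ be its distribution function. Then $V=U+B$ when this sum is at most $\tau$. In particular, $V$ has density $\kappa F(v)\le\kappa$ on $(0,\tau]$.

**Lemma 1 (Reflection identity).** Under Assumptions 1–3 and S, $PG(s)=0$ for every $s\in[0,\tau]$.

*Proof.* For any bounded function $f$, the substitution $u\mapsto s-b-u$ gives
$$E\{1(V\le s)f(U)\}=\kappa\int_{b\le s}\int_0^{s-b}f(u)\,du\,F(db)=E\{1(V\le s)f(s-V)\}.\tag{3}$$
Take $f=\psi$ and use (2). ∎

Among people with a negative test in the last $s$ time units, the observed quantity $s-V$ thus has the same distribution as the unobserved duration $U$. This is analogous to the symmetry of forward and backward recurrence times in a stationary point process.

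#### 2.2.3 Incidence estimation based on the identity

For $w\in L^2[0,\tau]$, write $\langle w,G\rangle=\int_0^\tau w(s)G(s)\,ds$ and define
$$\hat\lambda(w)=\frac{\sum_i\{Y_i+\langle w,G_i\rangle\}}{N_{neg}\,\Omega}.\tag{4}$$
We choose $w$ by ridge regression with a penalty $\alpha>0$:
$$\hat w=\arg\min_w\big[P_N(Y+\langle w,G\rangle)^2+\alpha\|w\|^2\big]=-\{P_N(G\otimes G)+\alpha\}^{-1}P_N(GY).\tag{5}$$
We call $\hat\lambda=\hat\lambda(\hat w)$ the *reflection estimator*. Regularizing a continuum of moment conditions in this way follows Carrasco and Florens (2000).

To state variances, put
$$\sigma^2(J)=\frac{J}{\Omega^2(1-p)^2}+\frac{\lambda^2}{1-p}.$$
With $\phi$ known, the standard estimator has asymptotic variance $\sigma^2(\tilde J)$, where $\tilde J=P\{D(R-\beta)^2\}$.

**Theorem 1.** Suppose Assumptions 1–3 and S hold.

**(a)** Under Assumption 5, $\hat\lambda(w)$ is consistent for every fixed $w$. So is $\hat\lambda$ whenever $\alpha^{-1/2}(N^{-1/2}+d_N)\to0$ in probability, and in particular for fixed $\alpha$.

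**(b)** If $\phi$ is known and $\alpha=N^{-1/4}$, then $\sqrt N(\hat\lambda-\lambda)$ is asymptotically normal with mean zero and variance $\sigma^2(J_S)$, where
$$J_S=\inf_w P(Y+\langle w,G\rangle)^2.$$
The quantity $P_N(Y+\langle\hat w,G\rangle)^2$ is consistent for $J_S$.

**(c)** The gain over the standard estimator satisfies
$$\tilde J-J_S\ \ge\ E\big[1(V\le\tau\text{ or }Z=1)\,\phi(U)\{1-\phi(U)\}\big].$$

By (c), the gain is at least as large as if each negative test revealed the infection date and allowed us to replace $R$ by $\phi(U)$. The only part of Assumption S used in Theorem 1 is the independence of $B$ and $U$.

**Remark 1.** Calibration error can be included in the variance. Fix $w$ and suppose $d_N=O_p(N^{-1/2})$. Substituting the calibration estimates in (4) adds $L/\{\Omega(1-p)\}+o_p(N^{-1/2})$, where
$$L=P\int_V^\tau w(s)(\hat\psi-\psi)(s-V)\,ds-(\hat\beta-\beta)P\Big[D(1-Z)\Big(1-\int_V^\tau w\Big)\Big]-\kappa(\hat\Omega-\Omega).$$
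Integrals starting at $V=\infty$ are zero. The term $L$ is linear in the calibration error and independent of the survey.

### 2.3 Efficiency

In this section $\phi$ is known. Our lower bounds use the following condition.

**Assumption M (Decreasing test-recent function).** The function $\phi$ is strictly decreasing on $[0,T^*]$.

**Definition 2.** Let $\mathcal M$ be a model for the observed data. The *local risk* of an estimator sequence $\check\lambda$ at $P\in\mathcal M$ is
$$\sup_{Q\in\mathcal M}\ \inf_{\varepsilon>0}\ \sup_{M<\infty}\ \limsup_{N\to\infty}\ \sup_{P'\in\mathcal M,\ |P'-P|\le\varepsilon Q}E_{P'}\min\big[N\{\check\lambda-\lambda(P')\}^2,M\big],$$
where the inequality between measures is setwise. An estimator is *efficient* if it minimizes the local risk among all estimators, at every $P\in\mathcal M$.

**Theorem 2.** Suppose Assumptions 1–3 and M hold.

**(a) Last negative test.** Under Assumption S, with data $(D,V,Z,R)$, the reflection estimator with $\alpha=N^{-1/4}$ is efficient. Its local risk is $\sigma^2(J_S)$.

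**(b) Complete history.** Fix any reference distributions for $S$ and for $H$ given $U>\tau$. Consider all populations satisfying Assumption S in which these two distributions have bounded densities relative to the references, with data $(D,H,R)$. There are an $\ell^2$-valued statistic $G^*$ and a sequence $\alpha_N$, neither depending on $P$, such that (4)–(5) with $G^*$ in place of $G$ is efficient. Its local risk is $\sigma^2(J^*)$, where
$$J^*=\inf_wP(Y+\langle w,G^*\rangle)^2\le J_S.$$

**(c) Most recent test only.** Suppose Assumption S holds, but the data consist only of $D$, $R$, and the date and result of the most recent test. Suppose that date has a density. Then $\hat\lambda(0)$, with $Z$ computed from that test, is efficient. Its local risk is $\sigma^2(PY^2)$.

**(d) Unrestricted testing.** With data $(D,H,R)$ and no assumption on the dependence between test dates and $U$, $\hat\lambda(0)$ is efficient. Its local risk is $\sigma^2(PY^2)$.

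The estimator $\hat\lambda(0)$ merely omits known long-standing infections, and it equals $\tilde\lambda$ when $\beta=0$. By (d), any further locally uniform gain requires an assumption on testing. By (c), a survey that records only the most recent test loses the gain available under Assumption S.

### 2.4 An estimator for both forms of testing

We first find the best use of the data under Assumption 4. Let $T$ now be the time since the *oldest* test in $H$, with $T=0$ if there is none, and let $\Delta=1(T\le U)$. Given $D=1$ and $T=t$, the outcomes $\{\Delta=0\}$, $\{\Delta=1,R=1\}$ and $\{\Delta=1,R=0\}$ have probabilities
$$m_0=\theta t,\qquad m_1=\beta(1-\theta t)+\theta\int_t^\infty\psi(u)\,du,\qquad m_2=1-m_0-m_1.$$
Let $\ell_\theta=D\,\partial_\theta\log m_j$, where $j$ is the observed outcome. Starting from $\tilde\theta=\tilde\lambda N_{neg}/N_{pos}$, define the one-step likelihood estimator
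$$\hat\lambda_L=\frac{N_{pos}}{N_{neg}}\Big(\tilde\theta+\frac{P_N\ell_{\tilde\theta}}{P_N\ell_{\tilde\theta}^2}\Big).$$

We combine the four candidates $\tilde\lambda$, $\hat\lambda(0)$, $\hat\lambda$ (with $\alpha=N^{-1/4}$) and $\hat\lambda_L$. We estimate their influence functions by substituting $\tilde\lambda$, $\tilde\theta$ and sample means in
$$\chi_f=\frac{f/\Omega-\lambda(1-D)}{1-p},\qquad \chi_L=\lambda\Big\{\frac{\ell_\theta}{\theta P\ell_\theta^2}+\frac{D-p}{p(1-p)}\Big\}.\tag{6}$$
For the first three candidates, $f$ is $D(R-\beta)$, $Y$ and $Y+\langle\hat w,G\rangle$, respectively.

**Definition 3.** Discard every candidate that is undefined or differs from $\tilde\lambda$ by more than $N^{-1/3}$. Also discard $\hat\lambda$ if $\|P_NG\|>N^{-1/3}$. The *combined estimator* $\hat\lambda_C$ is the convex combination of the remaining candidates whose estimated influence function has the smallest sample second moment.

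**Theorem 3.** **(a)** The estimator $\hat\lambda_C$ is consistent under Assumptions 1, 2 and 5 alone.

For the remaining parts, suppose Assumptions 1–3 and M hold and $\phi$ is known.

**(b)** Under Assumption 4, with any number of tests, $\hat\lambda_L$ is asymptotically normal and attains the information bound
$$\sigma_L^2=\lambda^2\Big\{\frac1{\theta^2P\ell_\theta^2}+\frac1{p(1-p)}\Big\}.$$
With at most one test per person, $\sigma_L^2$ is no larger than the asymptotic variance of the enhanced estimator. It is strictly smaller if $\beta>0$ and $\Pr(T\notin\{0,T^*\}\mid D=1)>0$.

**(c)** Under any testing behavior, $\sqrt N(\hat\lambda_C-\lambda)$ is asymptotically normal with mean zero and variance at most $\sigma^2(PY^2)$. The variance is at most $\sigma^2(J_S)$ under Assumption S, and at most $\sigma_L^2$ under Assumption 4.

**Remark 2.** The combination uses preliminary tests, and part (c) holds at each fixed distribution. By Theorem 2(d), no estimator can achieve these gains locally uniformly under unrestricted testing.

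### 2.5 Estimation without external calibration

The reflection identity also determines $\phi$. Put $C_0(x)=\Pr(V\le x)$ and $C_1(x)=P\{R(x-V)_+\}$. Taking $f=\phi$ in (3) and integrating over $s\le x$ gives
$$C_1(x)=(\phi*C_0)(x):=\int_0^x\phi(u)C_0(x-u)\,du,\qquad 0\le x\le\tau.\tag{7}$$

Let $\Phi$ be the set of measurable functions $[0,\tau]\to[0,1]$ that are constant on $[T^*,\tau]$. Let $\check\phi$ minimize $\|\hat C_1-\varphi*\hat C_0\|_\infty$ over $\varphi\in\Phi$, to within $1/N$, where $\hat C_0$ and $\hat C_1$ are the sample versions. Let $\hat\lambda_{self}$ be the standard estimator computed with $\check\phi$.

**Theorem 4.** Suppose Assumptions 1–3 and S hold, $\phi$ is unknown, and $\Pr(V<\tau-T^*)>0$. Then $\hat\lambda_{self}$ is consistent. If, in addition, $B$ has a density $f_B$ of bounded variation on $(0,\tau)$ with $f_B(0+)>0$, then $\hat\lambda_{self}-\lambda=O_p(N^{-1/2})$.

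## 3 Illustration

We consider the "Base + RI" mechanism under which Bannick et al. (2023) found the enhanced estimator to be biased. With probability $q$, a person has a routine test at a uniformly distributed time in the last four years. Each infected person also seeks a test after an independent delay $A$ from infection.

This mechanism satisfies Assumption S with $\tau=4$. Take $S=\{A\}$, and with probability $q$ add the set $\xi+4\mathbb Z$, where $\xi$ is uniform on $[0,4)$. Whatever the value of $U$, the added set places one uniformly distributed test in the window.

For an exact calculation, we use the stylized RITA $\phi(u)=1(u\le1/4)$, which has a mean duration of about 91 days. We take the fixed weight $w=\tfrac12 1_{[2,4]}$. On $\{V\le4\}$ we then have $Y+\langle w,G\rangle=\gamma(V)R+a(V)$, where $\gamma(v)=(v-2)_+/2$ and $a(v)$ is half the length of $[v,v+\tfrac14]\cap[2,4]$. The pair $(U,V)$ has density $\kappa q/4$ on $0<u<v\le4$. Hence
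$$
\begin{aligned}
P(Y+\langle w,G\rangle)^2&=\frac{\kappa(1-q)}4+\frac{\kappa q}{4}\Big[\frac1{32}+\int_0^4\Big\{\frac{\gamma^2}{4}+\frac{\gamma a}{2}+va^2\Big\}dv\Big]\\
&=\frac{\kappa(1-q)}4+\frac{\kappa q}4\Big[\frac1{32}+\frac16+\frac{169}{3072}+\frac{529}{6144}\Big]
=\frac\kappa4\Big(1-\frac{4061}{6144}\,q\Big).
\end{aligned}
$$

The standard estimator has $\tilde J=\kappa/4$. At $\lambda=0.032$, the asymptotic variance therefore falls by 16%, 33% and 49% for $q=0.25$, $0.5$ and $0.75$. There is no asymptotic bias for any distribution of the delay $A$, and the weight $\hat w$ does at least as well asymptotically.

## 4 Discussion

Table 1 summarizes the precision that prior tests can provide. The main implication for survey design is that the date of the last negative test should be recorded for every HIV-positive participant, including those diagnosed since that test.

**Table 1.** Efficiency bounds under Assumptions 1–3 and M, with $\phi$ known.

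| Assumption on testing | Testing data | Bound | Attained by |
|---|---|---|---|
| None | Complete history | $\sigma^2(PY^2)$ | $\hat\lambda(0)$ |
| Steady state | Most recent test | $\sigma^2(PY^2)$ | $\hat\lambda(0)$ |
| Steady state | $V$ and $Z$ | $\sigma^2(J_S)$ | $\hat\lambda$ |
| Steady state | Complete history | $\sigma^2(J^*)$ | (4)–(5) with $G^*$ |
| Independence | Complete history | $\sigma_L^2$ | $\hat\lambda_L$ |

Several limitations remain. Assumption S can fail during a rapid expansion of testing, although its implication $PG=0$ can be checked in the survey. The precision gains still require accurate test results and Assumption 3, which treatment after diagnosis can violate. The efficiency results treat the RITA as calibrated. The statistic $G^*$ is defined through a Hilbert space basis and is not given in closed form. All of our results are asymptotic, and we have not studied finite-sample performance.

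## Appendix A. Properties of the Reflection Estimator

### A.1 An expansion

**Lemma 2.** Let $G$ be any statistic with values in a separable Hilbert space that vanishes when $D=0$, and let $\phi$ be known. Consider a set of distributions satisfying Assumptions 1–3 on which $PG=0$, $P\|G\|^2$ is bounded, and $1-p$ is bounded away from zero. Suppose that, uniformly on this set,
$$E\|(P_N-P)(GY)\|+E\|(P_N-P)(G\otimes G)\|=O(r_N).$$
Let $\alpha\to0$ with $r_N\alpha^{-3/2}\to0$. Let $w_\alpha$ be the population version of (5), and put $f_\alpha=Y+\langle w_\alpha,G\rangle$. Then, uniformly,
$$\hat\lambda(\hat w)-\lambda=P_N\chi_{f_\alpha}+o_p(N^{-1/2}).\tag{8}$$
At each fixed $P$, $f_\alpha$ converges in $L^2(P)$ to a function $f$ with $Pf^2=J:=\inf_wP(Y+\langle w,G\rangle)^2$. Moreover, $P_N(Y+\langle\hat w,G\rangle-f)^2\to0$ in probability.

*Proof.* For every $w$,
$$Pf_\alpha^2+\alpha\|w_\alpha\|^2\le P(Y+\langle w,G\rangle)^2+\alpha\|w\|^2.\tag{9}$$
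Taking $w=0$ and using $|Y|\le1$ gives $Pf_\alpha^2\le1$ and $\|w_\alpha\|\le\alpha^{-1/2}$. Subtracting the population normal equation from the sample one gives
$$\{P_N(G\otimes G)+\alpha\}(\hat w-w_\alpha)=-(P_N-P)(GY)-\{(P_N-P)(G\otimes G)\}w_\alpha.$$
Thus $\|\hat w-w_\alpha\|=O_p(r_N\alpha^{-3/2})=o_p(1)$. Since $\|P_NG\|=O_p(N^{-1/2})$, replacing $\hat w$ by $w_\alpha$ changes (4) by $o_p(N^{-1/2})$. Next,
$$\hat\lambda(w_\alpha)-\lambda=\frac{P_N\{f_\alpha/\Omega-\lambda(1-D)\}}{P_N(1-D)}.$$
By (2), the summand in the numerator has mean zero and bounded variance. This proves (8).

By (9), $Pf_\alpha^2\to J$. A norm-minimizing sequence in an affine subset of a Hilbert space converges, which gives $f$. Finally, $P_N\langle\hat w-w_\alpha,G\rangle^2\le\|\hat w-w_\alpha\|^2P_N\|G\|^2=o_p(1)$, and $P_N(f_\alpha-f)^2=o_p(1)$ by Markov's inequality. ∎

The lemma also bounds the local risk, provided its conditions hold on the neighborhoods in Definition 2 for small $\varepsilon$. The loss $\min(x^2,M)$ is bounded and Lipschitz. By (8) and (9), for each fixed $w$ the risk at $P'$ is therefore at most
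$$\frac{P'(Y+\langle w,G\rangle)^2}{\Omega^2(1-p')^2}+\frac{\lambda'^2}{1-p'}+o(1),$$
uniformly on the neighborhood. Let $\varepsilon\to0$ and then take the infimum over $w$. This gives
$$\text{local risk of }\hat\lambda(\hat w)\text{ at }P\ \le\ \sigma^2(J).\tag{10}$$

### A.2 Proof of Theorem 1 and Remark 1

**(a)** Let hats denote substitution of the calibration estimates. Lemma 1 and the bound $\kappa$ on the density of $V$ give
$$|P\hat G(s)|\le\kappa\|\hat\psi-\psi\|_1+|\hat\beta-\beta|.$$
Given the calibration data, the $\hat G_i$ are independent and bounded. Hence $\|P_N\hat G\|=O_p(N^{-1/2}+d_N)$. Comparison with $w=0$ in (5) gives $\|\hat w\|\le\alpha^{-1/2}$. Thus $\langle w,P_N\hat G\rangle$ and $\langle\hat w,P_N\hat G\rangle$ tend to zero in probability. Also $P_N\hat Y\to\kappa\Omega$, $\hat\Omega\to\Omega$ and $N_{neg}/N\to1-p$, which proves (a).

For Remark 1, the change in the summand of (4) tends to zero uniformly in its argument, in probability. This follows from the Cauchy–Schwarz inequality and $\|\hat\psi-\psi\|_2\to0$. Its centered sample mean is therefore $o_p(N^{-1/2})$. Its population mean gives the first two terms of $L$, and linearizing $1/\hat\Omega$ gives the third.

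**(b)** The statistic $G$ is bounded, so Lemma 2 applies with $r_N=N^{-1/2}$. Since $f_\alpha-f$ has mean zero and tends to zero in $L^2(P)$, we may replace $f_\alpha$ by $f$ in (8). The function $f$ vanishes when $D=0$, so $P\chi_f^2=\sigma^2(J_S)$. The central limit theorem and the last assertion of Lemma 2 complete the proof.

**(c)** For $s<\tau$,
$$P\{G(s)-G(\tau)\}^2\le\kappa\int_0^\infty\{\psi(u+\tau-s)-\psi(u)\}^2du+\kappa(\tau-s),$$
which tends to zero as $s\uparrow\tau$. Taking $w=\delta^{-1}1_{[\tau-\delta,\tau]}$ and letting $\delta\to0$ shows that $J_S\le P\{Y+G(\tau)\}^2$.

On $\{V\le\tau\}$ we have $Y+G(\tau)=\psi(\tau-V)$. By (3), this event contributes $E\{1(V\le\tau)\psi(U)^2\}$. On $\{V=\infty,Z=1\}$ we have $Y^2=0=\psi(U)^2$. Elsewhere, $Y+G(\tau)=D(R-\beta)$. The claim now follows from
$$E\{(R-\beta)^2\mid U,H\}=\psi(U)^2+\phi(U)\{1-\phi(U)\}.\qquad∎$$

## Appendix B. Efficiency Bounds

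We use two published results.

*Local asymptotic minimax theorem* (van der Vaart, 1998, Theorem 8.11). Let $dP_t=(1+tg)\,dP$, where $g$ is bounded, $Pg=0$ and $Pg^2>0$. Let $\lambda(t)$ be differentiable at zero. For any estimator sequence and any sufficiently small $t_0>0$,
$$\sup_M\liminf_N\sup_{|t|\le t_0}E_t\min[N\{\check\lambda-\lambda(t)\}^2,M]\ge\lambda'(0)^2/Pg^2.$$

*Titchmarsh's theorem* (Titchmarsh, 1926). Suppose $f,g\in L^1[0,x]$ and $f*g=0$ almost everywhere (a.e.) on $[0,x]$. Then $f=0$ a.e. on $[0,x_1]$ and $g=0$ a.e. on $[0,x_2]$, for some $x_1+x_2\ge x$.

### B.1 A general lower bound

Each model in Theorem 2 consists of mixtures of three kinds of *types*.

- The *negative type* has $D=0$.
- An *old type* has $U>\tau$ and a fixed history.
- A *window type* has $U$ uniform on $[0,\tau]$ and a rule that generates $H$ from $U$. Under Assumption S, the rule is a fixed schedule.

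For infected types, $R$ is Bernoulli with mean $\phi(U)$ given $(U,H)$. Write $Kg(z)$ for the mean of an observable function $g$ under type $z$.

Let $P$ arise from a distribution $\pi$ of types. Let $P_0$ be a member of the model arising from a distribution $\pi_0$ with $\pi\le C\pi_0$. Define
$$\mathcal G=\{g\in L^2(P_0):Kg=0\ \ \pi_0\text{-a.e.}\}.$$
This subspace is closed by Jensen's inequality, and its members vanish when $D=0$. The following lemma adapts the score operator calculation for mixture models (van der Vaart, 1991).

**Lemma 3.** Every estimator has local risk at $P$ at least $\sigma^2(J_0)$, where $J_0=\inf_{g\in\mathcal G}P(Y+g)^2$.

*Proof.* For $0<\delta<1$, put $\pi_\delta=(1-\delta)\pi+\delta\pi_0$, with corresponding $P_\delta$, $p_\delta$ and $\lambda_\delta$. The norms of $L^2(P_\delta)$ and $L^2(P_0)$ are equivalent.

For a bounded function $k$ of the type, let $\bar k$ be its conditional mean given the observed data under $\pi_\delta$. If $\pi_\delta k=0$, then $(1+tk)\pi_\delta$ is in the model for small $t$, and its observed density relative to $P_\delta$ is $1+t\bar k$. Given $\varepsilon$, these distributions differ from $P$ by at most $\varepsilon P_0$ when $\delta$, and then $t$, are small enough.

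By (2), $\lambda=PY/\{\Omega P(1-D)\}$ throughout the model. Its derivative along this path is therefore $P_\delta(\chi\bar k)$, where $\chi$ is the function $\chi_Y$ in (6), evaluated at $P_\delta$. Apply the local asymptotic minimax theorem and take the supremum over $k$. The local risk is at least the squared norm of the projection of $\chi$ onto the closure of $\{\bar k\}$. The restriction $\pi_\delta k=0$ can be dropped here, because $P_\delta\chi=0$.

Since $P_\delta(g\bar k)=\pi_\delta(k\,Kg)$, the orthogonal complement of $\{\bar k\}$ is $\mathcal G$. The squared norm is thus
$$\inf_{g\in\mathcal G}P_\delta(\chi+g)^2=\frac{\inf_{g\in\mathcal G}P_\delta(Y+g)^2}{\Omega^2(1-p_\delta)^2}+\frac{\lambda_\delta^2}{1-p_\delta}.$$
Use $P_\delta\ge(1-\delta)P$ and let $\delta\to0$. ∎

In B.2, B.4 and B.5, we take $\pi_0$ to be a mixture, with positive weights, of $\pi$ and the additional types listed there. The *two-test types* are the schedules $\{-b,e\}$, where $b$ and $e$ are independent. Each is uniform on $(0,\tau)$ with probability one half and is otherwise infinite, meaning that the test is absent.

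### B.2 Proof of Theorem 2(a)

The upper bound is (10). By Lemma 3, it remains to show that $P(Y+g)^2\ge J_S$ for every $g\in\mathcal G$. Add the two-test types, the old type with no tests, and the old type with one positive test at time $\tau$.

*Step 1: the form of $g$.* On $\{D=1\}$, write $g=a(V,Z)+c(V,Z)(R-\beta)$. The old types give $a(\infty,0)=a(\infty,1)=0$. The empty schedule then gives $c(\infty,0)\Omega=0$.

Under the schedule $\{-b,e\}$, we have $Z=1$ exactly when $U\ge e+T^*$, and in that case $\psi(U)=0$. Subtracting the equation $Kg=0$ for $e=\infty$ from that for finite $e$ gives
$$\int_{b+e+T^*}^\tau\{a(v,1)-a(v,0)\}\,dv=0$$
for almost all $(b,e)$ with $b+e+T^*<\tau$. Hence $a(v,1)=a(v,0)$ a.e. on $(T^*,\tau)$. Since $Z=1$ implies $V>T^*$, writing $a(v)=a(v,0)$ and $c(v)=c(v,0)$ gives
$$g=a(V)+c(V)Y+Zc(V,1)(R-\beta).$$

The last term is supported on $\{Z=1\}$, where it has conditional mean zero given $V$ and where $Y=0$. It is therefore orthogonal to the rest of $Y+g$. Deleting it does not increase $P(Y+g)^2$, so we may assume $g=a(V)+c(V)Y$. Extend $a$ and $c$ by zero beyond $\tau$. The types with $e=\infty$ give
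$$\int_b^\infty a(v)\,dv+\int_0^\infty c(b+u)\psi(u)\,du=0\quad\text{for a.e. }b>0.\tag{11}$$

*Step 2: smoothing.* Put $\phi_1=\phi$ and $\phi_0=1-\phi$. Under $P_0$, the density of $(V=v,Z=0,R=r)$ is at least a constant times $\int_0^v\phi_r$. By Assumption M, this is bounded below on $[v_0,\tau]$ for each $v_0>0$. Hence $a,c\in L^2[v_0,\tau]$.

Let $\eta_\delta$ be a smooth probability density supported in $(\delta,2\delta)$. Put $a_\delta(v)=\int a(v+t)\eta_\delta(t)\,dt$, and define $c_\delta$ likewise. These functions are smooth on $[0,\infty)$, vanish for $v\ge\tau$, and satisfy (11) for every $b\ge0$. Differentiating that equation and setting $w=c_\delta'$ gives
$$a_\delta(v)=\int_v^\tau w(s)\psi(s-v)\,ds,\qquad c_\delta(v)=-\int_v^\tau w(s)\,ds.$$
Therefore $g_\delta:=a_\delta(V)+c_\delta(V)Y$ equals $\langle w,G\rangle$.

*Step 3: convergence.* On $\{V\ge v_0\}$ we have $g_\delta\to g$ in $L^2(P)$, because $V$ has a bounded density and $|Y|\le1$.

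For the remaining region, take $2\delta<v_0<T^*/4$. On $\{V<2v_0\}$ we have $Z=0$, and $(V,R)$ has density
$$\rho(v,r)=\kappa\int_{b\le v}\phi_r(v-b)\,F(db).$$
By Assumption M, $\rho(v,0)$ is nondecreasing. Also $\rho(v,1)\le\kappa F(v+t)\le\rho(v+t,1)/\phi(T^*/2)$ whenever $t\ge0$ and $v+t\le T^*/2$. Jensen's inequality therefore gives
$$P\{g_\delta^2\,1(V<v_0)\}\le\frac{P\{g^2\,1(V<2v_0)\}}{\phi(T^*/2)}.$$
The right side tends to zero with $v_0$. Thus $g_\delta\to g$ in $L^2(P)$, and $P(Y+g)^2\ge J_S$. ∎

### B.3 Proof of Theorem 2(b)

Let $\pi_0$ give equal weight to the negative type, the reference window types and the reference old types. Every mixing distribution in the model is bounded by a multiple of $\pi_0$. The sample space is standard Borel, so $\mathcal G$ has a finite or countable orthonormal basis $(g_j)$ in $L^2(P_0)$. Put $G^*=(2^{-j}g_j)_j$.

For every $P$ in the model, $PG^*=0$, and the functions $\langle w,G^*\rangle$ are dense in $\mathcal G$ for the $L^2(P)$ norm. Hence $J^*=J_0$, and Lemma 3 gives the lower bound.

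For the upper bound, put $W=1+\|G^*\|^2$. This is $P_0$-integrable, and it bounds both $\|G^*Y\|$ and the Hilbert–Schmidt norm of $G^*\otimes G^*$. Truncating at $W\le N^{1/4}$ shows that the moment condition of Lemma 2 holds, uniformly over $P'\le CP_0$, with
$$r_N=N^{-1/4}+P_0\{W\,1(W>N^{1/4})\}\to0.$$
Take $\alpha_N=r_N^{1/2}$ and apply (10).

Finally, the calculation in Lemma 1 applies to each fixed schedule, and $G=0$ for the other types. Thus every $\langle w,G\rangle$ belongs to $\mathcal G$, and $J^*\le J_S$. ∎

### B.4 Proof of Theorem 2(c)

The upper bound is (10) with $G=0$. For the lower bound, add the two-test types, the old type with no tests, and old types with one positive test at a time uniform on $(0,\tau)$.

Let $g\in\mathcal G$. As in B.2, $g=0$ when there is no test. When the most recent test was taken $t$ ago, write $g=a_\pm(t)+c_\pm(t)(R-\beta)$, where the sign is its result. The old types give $a_+=0$ a.e.

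The schedules $\{e\}$, with $x=T^*-e$, give
$$\int_0^xc_+(t)\,\psi\{T^*-(x-t)\}\,dt=0\quad\text{for a.e. }x\in(0,T^*).$$
These integrals converge absolutely, since $K|g|<\infty$ a.e. By Assumption M, $\psi$ is bounded away from zero on compact subsets of $[0,T^*)$, so $c_+$ is locally integrable there. Titchmarsh's theorem gives $c_+=0$ a.e. on $(0,T^*)$.

The schedules $\{-b,e\}$ now give
$$\int_0^{\min(e,\tau-b)}\{a_-(u+b)+c_-(u+b)\psi(u)\}\,du=0.$$
Differentiating in $e$ shows that $a_-(v)+c_-(v)\psi(u)=0$ for almost all $0<u<v<\tau$. Since $\psi$ is not a.e. constant on $(0,v)$, we obtain $a_-=c_-=0$ a.e.

Thus $g$ is supported on $\{Z=1\}$, where $Y=0$. It follows that $P(Y+g)^2\ge PY^2$, and Lemma 3 applies. ∎

### B.5 Proof of Theorem 2(d)

The upper bound is again (10) with $G=0$. For the lower bound, regard the true population with $U\le\tau$ as one window type.

For a history $h$, let $l$ be the time since its oldest positive test, or zero if there is none. Let $v$ be its value of $V$. The durations in $[0,\tau]$ compatible with $h$ form the interval $I(h)=[l,v)\cap[0,\tau]$.

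Add the old and window types with no tests. Also add window types $(h,t)$ that report $h$ when $U\in I(h)\cap[0,t]$ and otherwise report no tests. Draw $h$ from the true distribution of $H$, and independently draw $t$ uniformly on $(0,\tau)$.

Let $g=a(H)+c(H)(R-\beta)$ belong to $\mathcal G$. As before, $g$ vanishes on the empty history. Differentiating the equation $Kg(h,t)=0$ in $t$ shows that, for almost every $h$,
$$a(h)+c(h)\psi(u)=0\quad\text{for a.e. }u\in I(h).$$
There are three cases.

- If $l<T^*$, Assumption M forces $a(h)=c(h)=0$.
- If $T^*\le l<\tau$, the equation gives $a(h)=0$.
- If $l=\tau$, then $U>\tau$ almost surely, and the old types give $a(h)=0$.

Hence $g=Zc(H)(R-\beta)$, so $P(Y+g)^2\ge PY^2$. Lemma 3 completes the proof. ∎

## Appendix C. Proof of Theorem 3

**(a)** By construction $|\hat\lambda_C-\tilde\lambda|\le N^{-1/3}$, and $\tilde\lambda$ is consistent under Assumptions 1, 2 and 5.

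**(b)** We first study $\hat\lambda_L$ without Assumption 4. Each $m_j$ is affine in $\theta$ and nonnegative on $[0,1/\tau]$, and an outcome with $m_j\equiv0$ almost surely does not occur. Hence
$$|\ell_\theta|\le\frac1{\min(\theta,\,1/\tau-\theta)},\qquad \partial_\theta\ell_\theta=-\ell_\theta^2.$$
By Assumption M, $\ell_\theta\ne0$ on the event $\{D=1,R=0\}$, which has positive probability. Thus $P\ell_\theta^2>0$. Also $\tilde\theta-\theta=O_p(N^{-1/2})$.

If $P\ell_\theta\ne0$, then $\hat\lambda_L$ converges to a limit other than $\lambda$. If $P\ell_\theta=0$, Taylor expansion gives
$$P_N\ell_{\tilde\theta}=P_N\ell_\theta-(\tilde\theta-\theta)P\ell_\theta^2+o_p(N^{-1/2}).$$
In that case $\hat\lambda_L-\lambda=P_N\chi_L+o_p(N^{-1/2})$, and $P\chi_L^2=\sigma_L^2$.

Now impose Assumption 4, and condition on the test dates. If $\Delta=1$, every test is positive. If $\Delta=0$, then $U$ is uniform on $[0,T)$, so the distribution of $R$ and the other results does not involve $\theta$. Therefore $\ell_\theta$ is the score for $\theta$ based on all the data, and $P\ell_\theta=0$. The scores for $\theta$ and $p$ are orthogonal, and $\lambda=\theta p/(1-p)$. Hence $\sigma_L^2$ is the information bound, even when the distribution of test dates is known.

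With at most one test, differentiating $E_\theta\zeta_\theta=0$ gives $-P\partial_\theta\zeta_\theta=P(\zeta_\theta\ell_\theta)$. By (1), the enhanced estimator therefore has asymptotic variance
$$\lambda^2\Big[\frac{P\zeta_\theta^2}{\theta^2\{P(\zeta_\theta\ell_\theta)\}^2}+\frac1{p(1-p)}\Big].$$
By the Cauchy–Schwarz inequality, this is at least $\sigma_L^2$, with equality only if $\zeta_\theta$ and $\ell_\theta$ are proportional. Proportionality fails in each of the following cases.

- Given $T>T^*$ and $\Delta=0$, the variable $R^{PT}=R$ takes both values, while $\ell_\theta=1/\theta$.
- Given $0<T<T^*$, we have $R^{PT}=1$ on outcomes 0 and 1. The scores on these outcomes are $1/\theta$ and $(m_1-\beta)/(\theta m_1)$, which differ when $\beta>0$.

**(c)** The candidates $\tilde\lambda$ and $\hat\lambda(0)$ are always asymptotically linear about $\lambda$. If $PG=0$, so is $\hat\lambda$, by Lemma 2. If $P\ell_\theta=0$, so is $\hat\lambda_L$. With probability tending to one, exactly these candidates are retained.

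Their estimated influence functions converge in sample mean square, by Lemma 2 and the bounds on $\ell_\theta$. The chosen weights therefore approach the set of weights that minimize the population variance. All such weights give the same influence function, namely the unique element of least norm in the convex hull. Thus $\hat\lambda_C$ is asymptotically linear, with variance no larger than that of any retained candidate. Finally, Assumption S gives $PG=0$, and Assumption 4 gives $P\ell_\theta=0$. ∎

## Appendix D. Proof of Theorem 4

The function $\hat C_0$ is an empirical distribution function, and $\hat C_1$ is the integral of an empirical subdistribution function. Both have uniform error $O_p(N^{-1/2})$. By (7) and the definition of $\check\phi$,
$$\|(\check\phi-\phi)*C_0\|_\infty=O_p(N^{-1/2}).\tag{12}$$

*Consistency.* Let $b_0=\inf\{x:C_0(x)>0\}$, so that $b_0<\tau-T^*$. The set $\Phi$ is weakly compact in $L^2[0,\tau]$. Take any sequence $\varphi_n\in\Phi$ with $\|(\varphi_n-\phi)*C_0\|_\infty\to0$. Each weak limit point $\varphi$ satisfies $(\varphi-\phi)*C_0=0$ on $[0,\tau]$.

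Titchmarsh's theorem gives $\varphi=\phi$ a.e. on $[0,\tau-b_0]$. Both functions are constant beyond $T^*<\tau-b_0$, so they agree a.e. on $[0,\tau]$. The functionals $\beta$ and $\Omega$ are weakly continuous on $\Phi$, so their values at $\varphi_n$ converge to the true values. By (12), their estimates $\check\beta$ and $\check\Omega$ are consistent, and hence so is $\hat\lambda_{self}$.

*Rate.* Let $\mu$ be the finite signed measure on $[0,\tau]$ with $\mu[0,x]=f_B(x)$ a.e. It has an atom of size $f_B(0+)>0$ at zero, and $C_0=\kappa\,(x^2/2)*\mu$.

For sufficiently large $k$,
$$\int_{(0,\tau]}e^{-kx}\,|\mu|(dx)<f_B(0+).$$
A Neumann series in this weighted total variation norm shows that $\mu$ has a convolution inverse of finite variation on $[0,\tau]$. Convolving (12) with that inverse gives
$$\|(\check\phi-\phi)*(x^2/2)\|_\infty=O_p(N^{-1/2}).$$

On $[T^*,\tau]$, the function inside this norm is a cubic polynomial. Its coefficients of $x^3$ and $x^2$ are $(\check\beta-\beta)/6$ and $(\check\Omega-\Omega)/2$. All norms on cubic polynomials are equivalent, so both errors are $O_p(N^{-1/2})$. Substituting them in the standard estimator completes the proof. ∎
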